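\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\TA}{\mathsf{TA}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\minisec}[1]{\par\addvspace{\smallskipamount}\noindent\textit{#1}.\enspace}

\title{Homomorphisms, Transition Algebras, and Preservation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic}
\keywords{Homomorphism preservation, transition algebra, transitive closure, regular path queries, finite model theory, initial semantics}

\begin{document}
\maketitle

\begin{abstract}
Transition algebra extends many-sorted first-order logic with regular expressions over transition labels.
The sentences that can be verified by inspecting initial models are those preserved under homomorphisms.
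We prove that every such sentence is equivalent to an existential positive one, that is, to a union of conjunctive regular path queries.
The logic is not compact, so the classical argument is unavailable.
For relational signatures we show that the theorem also holds over finite models.
This extends Rossman's theorem from first-order logic to first-order logic with regular reachability.
The proof removes one round of an Ehrenfeucht--Fra\"iss\'e game at a time, and it is short even in the first-order case.
Over arbitrary relational models we go further, and prove the preservation theorem for first-order logic with monadic transitive closure, in which closure and negation may be nested freely.
\end{abstract}

\section{Introduction}

An executable algebraic specification has two readings.
Logically, it describes a class of models.
Operationally, it describes one initial model, which a rewriting engine explores.
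Transition algebra ($\TA$) was introduced by Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u~\cite{HGT24} as a logic for such specifications.
It adds to many-sorted first-order logic the composition, union and iteration of transition relations.
Iteration destroys compactness, and the calculus of~\cite{HGT24} needs an infinitary rule to be complete over countable signatures.
Later work established downward L\"owenheim--Skolem and omitting types theorems, and exhibited failures of other classical properties~\cite{HG25}.

\minisec{Motivation}
For atomic sentences the two readings agree.
An atom follows from a set of atoms exactly when it holds in their initial model, and then it has a finite proof~\cite{HGT24}.
We ask how far this agreement extends.
Semantically, it extends to the sentences preserved under homomorphisms.
The obvious such sentences are the \emph{existential positive} ones, which assert that some finite configuration of states and paths exists.
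In first-order logic there are no others, by the homomorphism preservation theorem of \L o\'s, Tarski and Lyndon.
But $\TA$ can axiomatize finiteness and reachability, so one might expect negation and iteration together to produce new examples.
We show that they do not.

Write $\TC$ for the extension of $\TA$ in which any definable binary relation may be iterated.
This is first-order logic with monadic transitive closure.
A signature is \emph{relational} if its only function symbols are constants.

\begin{theorem}[Homomorphism preservation]\label{th:main}
Let $\Sigma$ be a finite signature.
\begin{enumerate}
\item A $\TA$ formula is preserved under homomorphisms between $\Sigma$-models iff it is equivalent to an existential positive $\TA$ formula.
\item Let $\Sigma$ be relational. A $\TA$ formula is preserved under homomorphisms between finite $\Sigma$-models iff it is equivalent over finite models to an existential positive $\TA$ formula.
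\item Let $\Sigma$ be relational. A $\TC$ formula is preserved under homomorphisms between $\Sigma$-models iff it is equivalent to an existential positive $\TC$ formula.
\end{enumerate}
\end{theorem}

The positive formulas in the first two statements are the unions of conjunctive regular path queries of database theory~\cite{CGLV00}.
Those in the third are the nested path queries with parameters studied in~\cite{BKR14}.

\minisec{Preservation theorems}
The classical proofs of preservation theorems use compactness or ultraproducts, also in their institution-independent form~\cite{Dia08}.
Without these tools most of the theorems fail, notably over finite models; see~\cite{BCY26} for a recent account.
Homomorphism preservation is an exception.
After partial results on restricted classes~\cite{ADK06}, Rossman proved it for first-order logic over finite models~\cite{Ros08}, and later showed that quantifier rank can be preserved~\cite{Ros25}.
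His theorem is the special case of Theorem~\ref{th:main}(2) with no transition labels.

Less is known in the presence of recursion.
Feder and Vardi showed that inequalities and negated input relations can be removed from homomorphism-closed Datalog programs~\cite{FV03}.
Those programs are already existential.
For least fixed-point logic the theorem fails, both over all models and over finite ones~\cite{DK08}.
Homomorphism-closed queries of monadic second-order logic are analysed in~\cite{BKR21}; they include non-3-colourability, which is not expressible in Datalog.
We know of no earlier homomorphism preservation theorem for an extension of full first-order logic by an iteration operator.

\minisec{Attaching copies}
Our proofs enlarge a model by attaching fresh copies of configurations that already map into it.
The enlarged model retracts onto the original one, so a preserved formula cannot tell them apart.
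This idea is due to Rossman~\cite{Ros08}; see also~\cite{AR24}.
Two difficulties arise in our setting.
First, a configuration that witnesses a positive formula can be arbitrarily large, and no single witness serves all models.
We handle this with the composition method~\cite{Mak04} and Kleene's theorem.
Second, over finite models we cannot go on attaching copies forever.
Rossman's proof in~\cite{Ros08} compensates with locality, which reachability destroys.
Instead we show that one finite layer of copies eliminates the \emph{last} round of an Ehrenfeucht--Fra\"iss\'e game, at the cost of making the earlier rounds wider.
Induction on the number of rounds then completes the proof.

\section{Transition algebra}\label{sec:ta}

We recall the logic of~\cite{HGT24} and put its formulas in a convenient form.

\minisec{Signatures}
A signature $\Sigma=(S,F,R,L)$ consists of finite sets of sorts, function symbols, relation symbols of non-empty arity, and transition labels.
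The set $R$ is empty in~\cite{HGT24}; allowing it costs nothing.
As in~\cite{HG25}, no function symbol is declared monotonic.
Variables and tuples are sorted, but we suppress sorts in the notation.

\minisec{Models}
A \emph{model} has a possibly empty carrier for each sort.
It interprets function and relation symbols as usual, and each label as a binary relation on each carrier.
A \emph{structure} is defined in the same way, except that a function symbol is interpreted by an arbitrary relation, called its graph.
A \emph{partial model} is a structure whose graphs are partial functions.
Homomorphisms preserve relations, graphs and transitions.

When $\Sigma$ is relational, we replace its constants by free variables.
Then $F=\emptyset$, and structures are the same as models.

\minisec{Sentences}
Actions are generated by $\act\Coloneqq\lambda\mid\act\comp\act\mid\act\cup\act\mid\act^*$, where $\lambda\in L$.
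An action denotes a regular language over $L$, and the transition $t_1\stackrel{\act}\Rightarrow t_2$ holds if some path from $t_1$ to $t_2$ spells a word of that language.
The formulas of $\TA$ are the first-order combinations of equations, relational atoms and transitions.

For a regular language $K\subseteq L^*$, let $K(x,y)$ say that some path from $x$ to $y$ spells a word of $K$.
The language $K\setminus\{\varepsilon\}$ is either empty or denoted by an action, so $K(x,y)$ is a disjunction of at most one transition and one equation.
We unnest terms using existential quantifiers.
Thus we may take the \emph{atoms} to be $x=y$, $K(x,y)$, and $r(\bar x)$, where $r$ is a relation symbol or a graph.
Formulas then make sense in all structures.

For relational signatures, $\TC$ has one more formation rule.
The formula $[\chi]^*_{u,v}(x,y)$ says that $(x,y)$ is in the reflexive and transitive closure of the relation that $\chi$ defines in the variables $u,v$.
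The formula $\chi$ may have further free variables.
Both $\TA$ and $\TC$ are contained in monadic second-order logic (MSO).

A formula is \emph{existential positive}, or simply \emph{positive}, if it is built from atoms, $\top$ and $\bot$ using $\wedge$, $\vee$, $\exists$ and, in the case of $\TC$, closure.

\minisec{Preservation}
A \emph{pointed structure} $(A,\bar a)$ is a structure with a distinguished tuple.
We write $(A,\bar a)\to(B,\bar b)$ if some homomorphism $A\to B$ sends $\bar a$ to $\bar b$.
A formula $\phi$ is \emph{preserved} on a class of models if, within that class, $A\models\phi(\bar a)$ and $(A,\bar a)\to(B,\bar b)$ imply $B\models\phi(\bar b)$.
Positive formulas are preserved on all structures, which gives the easy half of Theorem~\ref{th:main}.

A substructure $A$ of $B$ is a \emph{retract} of $B$ if some homomorphism $B\to A$ fixes $A$ pointwise.
A preserved formula then has the same value in $A$ and in $B$ at every tuple from $A$.

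Let $\Phi$ be a finite set of formulas.
The \emph{$\Phi$-type} of an $n$-tuple is the set of formulas that it satisfies and that arise from members of $\Phi$ by substituting variables among $x_1,\dots,x_n$ for the free variables.
For each $n$ there are finitely many $\Phi$-types.

\begin{example}
Take one sort and one label $\lambda$, and consider the sentences
\[
\mathit{cyc}\coloneqq\exists x\,\bigl(x\xRightarrow{\lambda\comp\lambda^*}x\bigr),
\qquad
\mathit{live}\coloneqq\exists x\,\forall y\,\bigl(x\xRightarrow{\lambda^*}y\rightarrow\exists z\;y\xRightarrow{\lambda}z\bigr).
\]
In a finite model $\mathit{live}$ implies $\mathit{cyc}$, so $\mathit{live}\vee\mathit{cyc}$ is preserved on finite models.
It is not preserved on all models.
It holds in the natural numbers with successor, and fails once we add a deadlock state as a successor of every number.
So the hypothesis of Theorem~\ref{th:main}(2) is strictly weaker than that of Theorem~\ref{th:main}(1).
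\end{example}

\section{Gluing}\label{sec:gluing}

This section collects the tools used in all three proofs.
Lemmas~\ref{lem:comp} and~\ref{lem:filter} hold for each of the two logics, with ``positive'' read in that logic throughout.
The omitted proofs are in Appendix~\ref{app:gluing}.

A \emph{gluing} of pointed structures is obtained from their disjoint union by identifying some distinguished points.
The \emph{pattern} of the gluing lists the pairs of positions that are identified.
All distinguished points remain distinguished.
Given $(A,\bar a)$ and $(D,\bar d)$, we write $A\oplus D$ for the gluing that identifies each $a_i$ with $d_i$, and say that $D$ is \emph{attached at} $\bar a$.
If $(D,\bar d)\to(A,\bar a)$, then $A$ is a retract of $A\oplus D$.

\begin{lemma}[Composition]\label{lem:comp}
For every finite set $\Phi$ of positive formulas and every $N$, there is a finite set $\Psi$ of positive formulas with the following property.
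If at most $N$ structures with at most $N$ distinguished points in total are glued, then the $\Phi$-type of the result depends only on the pattern and on the $\Psi$-types of the components.
\end{lemma}

The \emph{$r$-class} of a pointed structure is the set of MSO formulas of quantifier rank at most $r$ that it satisfies, up to equivalence.
We use three standard facts; see~\cite{Mak04}.
\begin{itemize}
\item For each length of tuple there are finitely many $r$-classes, and each is MSO-definable.
\item The $r$-class of a gluing depends only on the pattern and on the $r$-classes of the components. Forgetting a distinguished point also respects $r$-classes.
\item If $(A,\bar a)$ and $(B,\bar b)$ have the same $(r+1)$-class, then for each $a$ there is $b$ such that $(A,\bar aa)$ and $(B,\bar bb)$ have the same $r$-class.
\end{itemize}

\begin{definition}[Expansions]
The \emph{expansions} of a positive formula $\psi(\bar x)$ are finite structures with distinguished tuple $\bar x$, defined as follows.
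\begin{itemize}
\item $\top$ has the expansion consisting of the isolated points $\bar x$, and $\bot$ has none.
\item For a relational atom we add its tuple to these points, and for an equation we identify two of them.
\item For $K(x_i,x_j)$ and $w\in K$, we add a path from $x_i$ to $x_j$ that spells $w$ and has new inner points. If $w$ is empty, we identify $x_i$ with $x_j$.
\item An expansion of a disjunction is an expansion of a disjunct. An expansion of a conjunction is a gluing along $\bar x$ of expansions of the conjuncts. For $\exists$ we forget a distinguished point.
\item For $[\theta]^*_{u,v}(x_i,x_j)$ we take $n\geq0$ expansions $(D_l,\bar x,u_l,v_l)$ of $\theta$, called \emph{links}, and glue them along $\bar x$. We identify $x_i$ with $u_1$, each $v_l$ with $u_{l+1}$, and $v_n$ with $x_j$. If $n=0$, we identify $x_i$ with $x_j$.
\end{itemize}
\end{definition}

By induction, $A\models\psi(\bar a)$ iff some expansion of $\psi$ maps to $(A,\bar a)$.
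The next lemma lets us impose an arbitrary MSO condition on the expansion without leaving the positive fragment.

\begin{lemma}[Filtering]\label{lem:filter}
For every positive formula $\psi(\bar x)$ and every MSO formula $\Pi(\bar x)$, there is a positive formula $\psi|\Pi$ that holds in $(A,\bar a)$ iff some expansion of $\psi$ that satisfies $\Pi$ maps to $(A,\bar a)$.
\end{lemma}

For $\TA$ the witnesses have a simple shape.

\begin{definition}[Spiders]
A \emph{$c$-spider} is a pointed structure obtained as follows.
Start from a \emph{core} with at most $c$ elements that contains the distinguished points.
Then add at most $c$ non-empty paths between core elements, each with new inner points.
\end{definition}

The $c$-spiders with a given sequence of distinguished sorts are exactly the expansions of one positive $\TA$ formula $\mathit{sp}_c$.
It is a disjunction over the possible cores and endpoints, with an atom $L^+(x,y)$ for each path.

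\begin{lemma}[Copying]\label{lem:copy}
For every finite set $\Phi$ of positive $\TA$ formulas and every $n$, there is $c\geq1$ with the following property.
For every $(A,\bar a)$ with $|\bar a|\leq n$, there is a $c$-spider $(W,\bar a)$ of the same $\Phi$-type whose core is an induced substructure of $A$, and a homomorphism $W\to A$ that fixes the core.
\end{lemma}
\begin{proof}
Write each formula in the type of $\bar a$ as a disjunction of existentially quantified conjunctions of atoms.
Choose a true disjunct, witnesses for its quantifiers, and a path for each of its atoms $K(x,y)$.
Let the core be induced on $\bar a$ and the witnesses, and add a fresh copy of each non-empty chosen path.
The numbers of witnesses and paths are bounded in terms of $\Phi$ and $n$.
The spider satisfies every formula of the type.
It satisfies no other instance of $\Phi$, because it maps to $(A,\bar a)$.
\end{proof}

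A partial model $X$ has a \emph{completion} $X^+$.
It is obtained by repeatedly adding a new element as the value of each undefined operation, with no new transitions or relational tuples.
Every homomorphism from $X$ to a model extends to $X^+$.

\begin{lemma}[Completion]\label{lem:compl}
For every finite set $\Phi$ of positive $\TA$ formulas, there is a finite set $\Psi$ of positive $\TA$ formulas such that, for partial models $X$ and tuples $\bar a$ from $X$, the $\Phi$-type of $(X^+,\bar a)$ depends only on the $\Psi$-type of $(X,\bar a)$.
\end{lemma}

We can now reduce Theorem~\ref{th:main} to a statement about types.

\begin{proposition}[Positive form]\label{prop:pos}
Consider any of the three settings of Theorem~\ref{th:main}.
Suppose that $\phi$ is preserved, and that its value depends only on the $\Phi$-type, for some finite set $\Phi$ of positive formulas.
Then $\phi$ is equivalent to a positive formula.
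\end{proposition}
\begin{proof}
Suppose first that $\Sigma$ is relational.
Let $\psi$ be the disjunction of the formulas $\bigwedge\tau$, where $\tau$ ranges over the $\Phi$-types of the tuples that satisfy $\phi$.
If $(A,\bar a)$ satisfies $\phi$ and has type $\tau$, then some expansion of $\bigwedge\tau$ maps to it.
This expansion is finite and has type exactly $\tau$, so it satisfies $\phi$.
Hence $\phi$ implies $\psi|\phi$.
The converse holds because $\phi$ is preserved.

In setting (1), let $c$ be given by Lemma~\ref{lem:copy}.
Let $\Pi$ say of $D$ that it is a partial model and that $D^+$ satisfies $\phi$.
By Lemma~\ref{lem:compl}, $\Pi$ is expressible in MSO.
If $(A,\bar a)$ satisfies $\phi$, then its spider $W$ is a partial model, and $W\to W^+\to A$ over $\bar a$.
So $(W^+,\bar a)$ has the same $\Phi$-type as $(A,\bar a)$, and $W$ satisfies $\Pi$.
Conversely, if a structure $D$ satisfying $\Pi$ maps to a model, then so does $D^+$, and the model satisfies $\phi$.
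Hence $\phi$ is equivalent to $\mathit{sp}_c|\Pi$.
\end{proof}

\section{Saturation}\label{sec:sat}

In this section we treat arbitrary models.
We embed each model as a retract into a model on which every formula is equivalent to a Boolean combination of positive ones.

\subsection{Transitive closure logic}

Let $\Sigma$ be relational, and let $A_0=A$ be a model.
We form $A_{i+1}$ from $A_i$ as follows.
For each tuple $\bar a$ from $A_i$ and each isomorphism type of finite $(D,\bar d)\to(A_i,\bar a)$, attach a fresh copy of $D$ at $\bar a$.
The union $\tilde A$ of this chain is the \emph{saturation} of $A$.
Each $A_i$ is a retract of $\tilde A$.
So is $A_i\oplus D$ for each attached $D$, since the other copies can be mapped into $A_i$.

\begin{proposition}\label{prop:tc}
For every $\TC$ formula there is a Boolean combination of positive $\TC$ formulas that is equivalent to it in all saturations.
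\end{proposition}
\begin{proof}
We argue by induction on the formula.
Atoms and Boolean connectives are immediate.

Consider $\phi(\bar z)=[\chi]^*_{u,v}(z_1,z_2)$, where $\chi(\bar z,u,v)$ is a Boolean combination of members of a finite set $\Phi$ of positive formulas.
Let $T$ be the set of $\Phi$-types of $(\bar z,u,v)$ that make $\chi$ true, and put
\[
\psi\coloneqq\Bigl[\bigvee_{\tau\in T}\bigwedge\tau\Bigr]^*_{u,v}(z_1,z_2).
\]
Let $\Psi$ be given by Lemma~\ref{lem:comp} for $\Phi$ and $N=2|\bar z|+2$.
Fix a $\Psi$-type $\sigma$.
There is a Boolean combination $\chi_\sigma$ of instances of $\Psi$ such that
\[
X\oplus D\models\chi(\bar a,d,d')\quad\text{iff}\quad D\models\chi_\sigma(\bar d,d,d')
\]
for all $(X,\bar a)$ of type $\sigma$, all $(D,\bar d)$, and all $d,d'\in D$.
Put $\Pi_\sigma\coloneqq[\chi_\sigma]^*_{u,v}(z_1,z_2)$.
We claim that, whenever $(\tilde A,\bar a)$ has type $\sigma$,
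\[
\tilde A\models\phi(\bar a)\quad\text{iff}\quad\tilde A\models(\psi|\Pi_\sigma)(\bar a).
\]
The required Boolean combination is then a case distinction on $\sigma$.

Suppose that an expansion $D$ of $\psi$ satisfies $\Pi_\sigma$ and maps to $(\tilde A,\bar a)$.
Being finite, it maps to some $(A_i,\bar a)$, which also has type $\sigma$.
Hence $A_i\oplus D$ contains a $\chi$-path from $a_1$ to $a_2$.
This structure is a retract of $\tilde A$, and $\chi$ is a Boolean combination of positive formulas.
So the same path is a $\chi$-path in $\tilde A$.

Conversely, let $e_0,\dots,e_n$ be a $\chi$-path from $a_1$ to $a_2$ in $\tilde A$.
Let $\tau_l\in T$ be the $\Phi$-type of $(\bar a,e_{l-1},e_l)$.
Choose an expansion of $\bigwedge\tau_l$ that maps to this tuple.
These links form an expansion $D$ of $\psi$, with junctions $d_0,\dots,d_n$.
There is a homomorphism $\tilde A\oplus D\to\tilde A$ that fixes $\tilde A$ and sends each $d_l$ to $e_l$.
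In $\tilde A\oplus D$, the $\Phi$-type of $(\bar a,d_{l-1},d_l)$ contains $\tau_l$ because of the $l$-th link.
It is contained in $\tau_l$ because of the homomorphism.
So $d_0,\dots,d_n$ is a $\chi$-path in $\tilde A\oplus D$, and $D$ satisfies $\Pi_\sigma$.

For $\phi=\exists u\,\chi$ the same argument applies with a single link, $\psi\coloneqq\exists u\bigvee_{\tau\in T}\bigwedge\tau$ and $\Pi_\sigma\coloneqq\exists u\,\chi_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Preserved formulas and positive formulas have the same values in $A$ and in $\tilde A$.
By Proposition~\ref{prop:tc}, a preserved formula is therefore equivalent on all models to a Boolean combination of positive ones.
Apply Proposition~\ref{prop:pos}.
\end{proof}

\subsection{Transition algebras}

With function symbols, an attached copy must not redefine an operation.
A finite partial model $(D,\bar d)$ is \emph{attachable} at a tuple $\bar b$ of a model $X$ if
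\begin{enumerate}
\item $(D,\bar d)\to(X,\bar b)$;
\item $d_i=d_j$ iff $b_i=b_j$, for all $i,j$; and
\item whenever an operation is defined in $D$ on entries of $\bar d$, its value is an entry of $\bar d$.
\end{enumerate}
The third condition includes the constants.
Attaching any number of attachable structures to $X$ yields a partial model.

Let $A_0=A$.
Obtain $A_{i+1}$ by attaching to $A_i$ a copy of every attachable structure at every tuple, and then taking the completion.
The union $\tilde A$ is a model, again called the saturation of $A$, and each $A_i$ is a retract of it.
For each attached $D$ there are homomorphisms in both directions between $(A_i\oplus D)^+$ and $\tilde A$ that fix $A_i\oplus D$.

\begin{proposition}\label{prop:ta}
For every $\TA$ formula there is a Boolean combination of positive $\TA$ formulas that is equivalent to it in all saturations.
\end{proposition}
\begin{proof}
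It suffices to treat $\exists u\,\chi(\bar z,u)$, where $\chi$ is a Boolean combination of members of a finite set $\Phi$ of positive formulas.
Let $c$ be given by Lemma~\ref{lem:copy} for $\Phi$ and $|\bar z|+1$.
We consider tuples of length at most $|\bar z|+c$ that extend $\bar z$.

Apply Lemma~\ref{lem:compl} and then Lemma~\ref{lem:comp}.
This gives a finite set $\Psi$ of positive formulas, which we may assume contains equality, with the following property.
For $D$ attachable at such a tuple $\bar b$ of $X$ and for $d\in D$, the $\Phi$-type of $(\bar b,d)$ in $(X\oplus D)^+$ depends only on the $\Psi$-types of $(X,\bar b)$ and $(D,\bar dd)$.

For each $\Psi$-type $\sigma$ there is therefore an MSO formula $\Pi_\sigma$ with the following meaning.
If $(X,\bar b)$ has type $\sigma$ and a finite $(D,\bar d)$ maps to it, then $D$ satisfies $\Pi_\sigma$ iff $D$ is attachable at $\bar b$ and some $d\in D$ is a witness for $\chi$ in $(X\oplus D)^+$.

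We claim that $\tilde A\models\exists u\,\chi(\bar a,u)$ iff there is a tuple $\bar b$ such that
\begin{itemize}
\item $\bar b$ consists of $\bar a$ followed by the values of at most $c$ terms over $\bar a$ of depth at most $c$; and
\item $\tilde A\models(\mathit{sp}_c|\Pi_\sigma)(\bar b)$, where $\sigma$ is the $\Psi$-type of $\bar b$.
\end{itemize}
There are finitely many such terms, so this condition is a Boolean combination of positive formulas.

If the condition holds, then a spider $D$ satisfying $\Pi_\sigma$ is attached at $\bar b$ to some $A_i$.
The witness in $(A_i\oplus D)^+$ has the same $\Phi$-type over $\bar a$ in $\tilde A$.

Conversely, let $\tilde A\models\chi(\bar a,a)$.
Let $W$ be the spider that Lemma~\ref{lem:copy} gives for $(\bar a,a)$.
Let $\bar b$ list $\bar a$, followed by the other core elements generated from $\bar a$ by the operations defined in the core.
Then $\bar b$ has the required form, and $(W,\bar b)$ is attachable at $\bar b$.
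Let $d$ be the copy of $a$ in $\tilde A\oplus W$.
We have
\[
(W,\bar aa)\to((\tilde A\oplus W)^+,\bar ad)\to(\tilde A,\bar aa).
\]
The outer two have the same $\Phi$-type, and hence so does the middle one.
Thus $(W,\bar b)$ satisfies $\Pi_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Argue as for statement (3), using Proposition~\ref{prop:ta}.
\end{proof}

We return to the question asked in the introduction.
For a set $E$ of ground equations, ground relational atoms and ground transitions by single labels, let $A^E$ be the initial model of $E$.
Its elements are classes of ground terms.
It satisfies exactly the ground atoms of these kinds that follow from $E$, and each of them follows from a finite subset of $E$~\cite{HGT24}.

\begin{corollary}[Initial semantics]
For a $\TA$ sentence $\phi$ over $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is equivalent to a positive sentence.
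\item For every set $C$ of new constants and every set $E$ as above over $\Sigma[C]$, we have $E\models\phi$ iff $A^E\models\phi$.
\end{enumerate}
In that case $E\models\phi$ implies $E_0\models\phi$ for some finite $E_0\subseteq E$, whatever the cardinality of $C$.
\end{corollary}
\begin{proof}
The first statement implies the second, since $A^E$ maps to every model of $E$.
Assume the second, and let $A\to B$ with $A\models\phi$.
Name all elements of $A$, and let $E$ be the set of atoms true in $A$.
Then $A^E\cong A$, so $E\models\phi$.
Since $B$ expands to a model of $E$, it satisfies $\phi$.
So $\phi$ is preserved, and Theorem~\ref{th:main}(1) applies.
For the last claim, some expansion of the positive form of $\phi$ maps to $A^E$, and this involves only finitely many atoms.
\end{proof}

\section{Finite models}\label{sec:finite}

In this section $\Sigma$ is relational, all structures are finite, and positive formulas are those of $\TA$.

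\begin{definition}[Game]
The game $G(m,q,\Phi)$ on $(A,\bar a)$ and $(B,\bar b)$ has $m$ rounds.
In each round, Spoiler chooses at most $q$ elements of one structure, and Duplicator answers with equally many elements of the other.
Duplicator wins if the two final tuples, which extend $\bar a$ and $\bar b$, have the same $\Phi$-type.
\end{definition}

Spoiler may choose no elements, so the tuples have the same $\Phi$-type at every position of a winning strategy.
If $\phi$ has quantifier depth $m$ and its atoms are in $\Phi$, then a win for Duplicator in $G(m,1,\Phi)$ implies that the two sides agree on $\phi$.

\begin{lemma}[Removing a round]\label{lem:round}
Let $k,m,q$ be numbers and $\Phi$ a finite set of positive formulas.
There are a number $q'$, a finite set $\Phi'$ of positive formulas, and for each finite $A$ a finite structure $A^\sharp$ with $A$ as a retract, such that the following holds for $k$-tuples $\bar a,\bar b$.
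If Duplicator wins $G(m,q',\Phi')$ on $(A,\bar a)$ and $(B,\bar b)$, then she wins $G(m+1,q,\Phi)$ on $(A^\sharp,\bar a)$ and $(B^\sharp,\bar b)$.
\end{lemma}
\begin{proof}
We choose the parameters in the following order.
\begin{itemize}
\item $n\coloneqq k+(m+1)q$.
\item $c$ is given by Lemma~\ref{lem:copy} for $\Phi$ and $n$. Put $e\coloneqq3c$ and $q'\coloneqq qe$.
\item $\Psi$ is given by Lemma~\ref{lem:comp} for $\Phi$ and $N\coloneqq k+mq'+(n+1)e+n+2$.
\item $r$ is such that every member of $\Psi$ is equivalent to an MSO formula of rank at most $r-n$.
\item $\Phi'$ consists of $\Psi$, equality, and the formulas $\mathit{sp}_e|\gamma$, where $\gamma$ ranges over the $r$-classes with at most $e$ distinguished points.
\end{itemize}

\minisec{The structure $A^\sharp$}
Consider each tuple $\bar w$ of at most $e$ distinct elements of $A$, and each $r$-class $\gamma$ with $A\models(\mathit{sp}_e|\gamma)(\bar w)$.
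Choose an $e$-spider of class $\gamma$ that maps to $(A,\bar w)$, and attach $n+1$ copies of it at $\bar w$.
We call each copy a \emph{piece}, with \emph{boundary} $\bar w$; its other elements form its \emph{interior}.
The resulting structure $A^\sharp$ is finite.
The union of $A$ with any set of pieces is a retract of $A^\sharp$.
An interior element of a piece occurs only in tuples and transitions of that piece.

\minisec{The first $m$ rounds}
A piece is \emph{touched} once an element of its interior has been chosen.
Duplicator runs an auxiliary play of $G(m,q',\Phi')$ on $A$ and $B$, following her winning strategy.
Its current tuples $\bar u$ and $\bar v$ start as $\bar a$ and $\bar b$.
She maintains two conditions.
\begin{enumerate}
\item The tuples $\bar u$ and $\bar v$ contain, in matching positions, the chosen elements of $A$ and $B$.
\item The touched pieces on the two sides are paired. The boundaries of paired pieces occur in matching positions of $\bar u$ and $\bar v$. If $j$ interior elements have been chosen in each of them, then the two pieces, with their boundaries and those elements distinguished, have the same $(r-j)$-class.
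\end{enumerate}
Suppose that Spoiler moves in $A^\sharp$; the other case is symmetric.
In the auxiliary game, Duplicator enters as Spoiler's move the chosen elements of $A$ and the boundaries of the newly touched pieces.
These are at most $q'$ elements.
After her answer, $\bar u$ and $\bar v$ have the same $\Phi'$-type.
So each newly touched piece can be paired with an untouched piece of the same $r$-class on the corresponding boundary in $B$.
There are enough copies, since at most $n$ pieces are ever touched.
She answers inside paired pieces by the back-and-forth property of classes.

\minisec{The last round}
Suppose again that Spoiler moves in $A^\sharp$.
Let $\bar t$ be the tuple consisting of $\bar a$ and all elements chosen in $A^\sharp$, including those of this round.
Let $P_1,\dots,P_j$ be the pieces touched before this round.
Let $U$ be the set of entries of $\bar u$, and let $T$ be the union of $U$ with the interiors of $P_1,\dots,P_j$.
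Duplicator answers elements of $U$ by the matching entries of $\bar v$.
She answers interior elements of $P_i$ in the paired piece $P_i'$, as before.
It remains to answer the entries $\bar y$ of $\bar t$ that lie outside $T$.

Let $W$ be the $c$-spider that Lemma~\ref{lem:copy} gives for $(A^\sharp,\bar t)$.
Let $Z\subseteq A^\sharp$ be its core, and regard its paths as paths in $A^\sharp$.
We extract a spider $D$ from the part of $W$ near $Z\setminus T$.
Its core contains $Z\setminus T$, together with all tuples and transitions of the core $Z$ that have an entry in $Z\setminus T$.
Its paths are fresh copies of the following:
\begin{itemize}
\item each path of $W$ that never meets $T$;
\item for each other path that starts outside $T$, its initial segment up to its first point in $T$;
\item for each other path that ends outside $T$, its final segment from its last point in $T$.
\end{itemize}
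The points of $T$ that occur in these tuples, or as endpoints of these segments, are also put in the core.
They form the distinguished tuple $\bar w$ of $D$.
Each of them is adjacent to a point outside $T$.
Every neighbour of an interior point of $P_i$ lies in $T$, so $\bar w$ lies in $U$.
The core has at most $3c$ elements, and there are at most $2c$ paths.
So $D$ is an $e$-spider.
It maps to $A^\sharp$ over $\bar w$, and hence to $A$ over $\bar w$.

Let $X$ be the gluing of $A$, $P_1,\dots,P_j$ and a fresh copy of $D$.
Let $\bar t_X$ be $\bar t$ with $\bar y$ replaced by its copy in $D$.
We claim that
\begin{equation}\label{eq:sandwich}
(W,\bar t)\to(X,\bar t_X)\to(A^\sharp,\bar t).
\end{equation}
The second map is the identity on $A$ and on the $P_i$, and sends $D$ to the original elements and paths.
The first map fixes $Z\cap T$, and sends $Z\setminus T$ and the listed paths and segments to their copies in $D$.
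What remains of a path of $W$ runs between two points of $T$.
We map it by the retraction of $A^\sharp$ onto $A\cup P_1\cup\dots\cup P_j$, which fixes $T$.
This proves~\eqref{eq:sandwich}.
The outer two structures have the same $\Phi$-type, so $(X,\bar t_X)$ has the same $\Phi$-type as $(A^\sharp,\bar t)$.

Let $\gamma$ be the $r$-class of $(D,\bar w)$.
Then $A\models(\mathit{sp}_e|\gamma)(\bar w)$, and the same formula holds in $B$ at the matching entries of $\bar v$.
So $B^\sharp$ has an untouched piece $D'$ of class $\gamma$ with that boundary.
Duplicator answers $\bar y$ by a tuple $\bar y'$ from $D'$ such that $D$ and $D'$, with their boundaries and these tuples distinguished, have the same $(r-n)$-class.
Let $\bar t'$ be the resulting tuple in $B^\sharp$, and let $Y\coloneqq B\cup P_1'\cup\dots\cup P_j'\cup D'$.

The structures $X$ and $Y$ are gluings with the same pattern.
They have at most $N$ components and at most $N$ distinguished points.
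Corresponding components have the same $\Psi$-type: for $(A,\bar u)$ and $(B,\bar v)$ because $\Psi\subseteq\Phi'$, and for the others by the choice of $r$.
By Lemma~\ref{lem:comp}, $(X,\bar t_X)$ and $(Y,\bar t')$ have the same $\Phi$-type.
Finally, $Y$ is a retract of $B^\sharp$.
So $(A^\sharp,\bar t)$ and $(B^\sharp,\bar t')$ have the same $\Phi$-type, and Duplicator wins.
\end{proof}

The essential point is that the bound $e$ on boundaries depends only on $\Phi$ and $n$.
It does not depend on the size of $U$, which itself depends on $e$.
This is why one layer of pieces is enough.

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Fix $k$.
We show by induction on $m$ that for all $q$ and $\Phi$ there is a finite set $\Phi_0$ of positive formulas with the following property.
Any two finite structures with $k$ distinguished points and the same $\Phi_0$-type are retracts of finite structures on which Duplicator wins $G(m,q,\Phi)$.

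For $m=0$, take $\Phi_0=\Phi$.
For $m+1$, let $q'$ and $\Phi'$ be given by Lemma~\ref{lem:round}.
Apply the induction hypothesis to $G(m,q',\Phi')$, and then apply the operation $(\cdot)^\sharp$ to the two resulting structures.

Now let $\phi$ be preserved on finite models, with $k$ free variables, quantifier depth $m$ and set of atoms $\Phi$.
Take $\Phi_0$ for $G(m,1,\Phi)$.
The formula $\phi$ has the same value in a finite structure and in any retract containing the distinguished tuple.
So on finite models its value depends only on the $\Phi_0$-type.
Apply Proposition~\ref{prop:pos}.
\end{proof}

\begin{remark}
The proofs do not depend on the direction in which a path traverses its transitions.
Hence Theorem~\ref{th:main}(1) and~(2) remain true if converse labels are allowed in actions, with unions of conjunctive two-way regular path queries as the positive formulas.
\end{remark}

\section{Conclusions}

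We have identified the sentences of transition algebra that are preserved under homomorphisms, and with them the sentences that can be verified in initial models.
They are the existential positive ones.
For relational signatures the same holds over finite models, which extends Rossman's theorem to regular reachability.
Over arbitrary relational models it holds for all of monadic transitive closure logic, in contrast with least fixed-point logic.

Three cases remain open.
The first is $\TC$ over finite models.
There an outer closure operator can walk along the pieces of $A^\sharp$ and use them as names for tuples of $A$, so Lemma~\ref{lem:round} does not iterate.
The second is $\TA$ over finite algebras with proper function symbols, where the completion is infinite.
The third concerns signatures with monotonic function symbols, where an attached transition propagates to every term above it.

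\appendix

\section{Proofs for the results presented in Section~\ref{sec:gluing}}\label{app:gluing}

\begin{proof}[Proof of Lemma~\ref{lem:comp} (Composition)]
There are finitely many patterns.
It therefore suffices to translate positive formulas through identifications and through binary disjoint unions.
Neither translation introduces a closure operator into a $\TA$ formula.

\minisec{Identifications}
Let $\sim$ be the equivalence on $X$ generated by identifying the distinguished points $\bar x$ according to a fixed pattern.
It is defined by a positive combination of equations with parameters $\bar x$.
For each positive $\psi$ we find a positive $\psi^\sim$ with parameters $\bar x$ that holds of a tuple in $X$ iff $\psi$ holds of its image in $X/{\sim}$.

Replace $u=v$ by $u\sim v$, and $r(\bar u)$ by $\exists\bar u'(\bar u\sim\bar u'\wedge r(\bar u'))$.
The translation commutes with $\wedge$, $\vee$ and $\exists$.
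Replace $[\theta]^*_{u,v}$ by $[\theta^\sim\vee u\sim v]^*_{u,v}$.

For $K(u,v)$, fix a finite automaton for $K$ with state set $Q$.
A path in $X/{\sim}$ lifts to a sequence of paths in $X$, separated by jumps between equivalent distinguished points.
If two jumps start at the same point in the same state, we can cut out the part between them.
So at most $N|Q|$ jumps are needed.
Their existence is expressed by a finite disjunction of conjunctions of formulas $x\sim y$ and regular atoms, one atom for each stretch between jumps.

\minisec{Disjoint unions}
Assign each free variable of a positive formula to one of the two summands $X$ and $Y$.
We show that the formula is then equivalent to a finite disjunction of formulas $\alpha\wedge\beta$.
Here $\alpha$ and $\beta$ are positive, $\alpha$ is evaluated in $X$, and $\beta$ is evaluated in $Y$.

An atom is false if its variables lie on different sides, and is otherwise evaluated on their side.
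The cases of $\wedge$ and $\vee$ follow by distributivity.
For $\exists$ we distinguish the side of the witness.

Consider $[\theta]^*_{u,v}$.
By induction, a step from $u\in X$ to $v\in Y$ is described by a formula $\bigvee_i(\alpha_i(u)\wedge\beta_i(v))$, with parameters suppressed.
Suppose that a path uses the same disjunct twice.
Then the source of the earlier step and the target of the later one also satisfy that disjunct, so the path can be shortened.
The same holds for steps from $Y$ to $X$.
Hence a bounded number of crossings suffices.

A step inside $X$ is described by a formula $\bigvee_{i\in I}(\alpha_i(u,v)\wedge\beta_i)$, where neither $u$ nor $v$ is free in $\beta_i$.
So a stretch inside $X$ is described by
\[
\bigvee_{J\subseteq I}\Bigl(\Bigl[\bigvee_{i\in J}\alpha_i\Bigr]^*_{u,v}\wedge\bigwedge_{i\in J}\beta_i\Bigr),
\]
and similarly for $Y$.
Quantifying existentially over the endpoints of the crossings gives the required form.
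\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter} (Filtering)]
Let $r$ be the rank of $\Pi$.
By induction on $\psi$, we construct for each $r$-class $\gamma$ a positive formula $\psi_\gamma$ saying that some expansion of $\psi$ of class $\gamma$ maps to the given structure.
Then $\psi|\Pi$ is the disjunction of the $\psi_\gamma$ over the classes that satisfy $\Pi$.

If $\psi$ is $\top$, $\bot$, an equation or a relational atom, it has at most one expansion, and $\psi_\gamma$ is $\psi$ or $\bot$.

Consider $K(x_i,x_j)$.
Concatenation of paths is a gluing followed by forgetting points, so the classes of paths induce a congruence of finite index on $L^*$.
Hence the words of $K$ whose expansion has class $\gamma$ form a regular language $K_\gamma$.
We take $\psi_\gamma\coloneqq K_\gamma(x_i,x_j)$.

For a disjunction, filter both disjuncts.
For $\theta\wedge\eta$, take the disjunction of $\theta_\delta\wedge\eta_{\delta'}$ over the pairs of classes whose gluing has class $\gamma$.
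For $\exists u\,\theta$, take the disjunction of $\exists u\,\theta_\delta$ over the classes $\delta$ that become $\gamma$ when $u$ is forgotten.

Finally, consider $[\theta]^*_{u,v}(x_i,x_j)$.
An expansion determines a word $\delta_1\dots\delta_n$, where $\delta_l$ is the class of its $l$-th link.
A finite automaton computes the class of the expansion from this word.
Its state is the class of the chain read so far, with $\bar x$ and the current endpoint distinguished.
So the words that yield $\gamma$ are denoted by a regular expression.
In that expression, replace each letter $\delta$ by $\theta_\delta$, the empty word by equality, and the empty language by $\bot$.
Replace union by disjunction, concatenation by relational composition, and star by closure.
The resulting positive formula, evaluated at $(x_i,x_j)$, is $\psi_\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compl} (Completion)]
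We may assume that each member of $\Phi$ is an existentially quantified conjunction of atoms, with at most $p$ variables in all.
Let $\Psi$ consist of the sentences $\exists x\,\top$, one for each sort, and all existentially quantified conjunctions in at most $p$ variables of equations, relational atoms, graph atoms, and regular atoms whose languages occur in $\Phi$.
Up to equivalence, this set is finite.

Let $(X,\bar a)$ and $(Y,\bar b)$ be partial models of the same $\Psi$-type.
Suppose that an instance of a member of $\Phi$ holds in $(X^+,\bar a)$.
Let $Z$ be the set of values of its variables under a satisfying assignment.
An atom that holds in $X^+$ between elements of $X$ already holds in $X$.
So there is a map $g\colon Z\cap X\to Y$ that sends each entry of $\bar a$ in $Z$ to the matching entry of $\bar b$, and preserves all atoms of the kinds listed above.

Extend $g$ to $Z\setminus X$ in the order in which the elements were added to $X^+$.
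If $z$ was added as the value $f(\bar z)$ and all of $\bar z$ lie in $Z$, put $g(z)\coloneqq f(g(\bar z))$.
Otherwise let $g(z)$ be any element of $Y^+$ of the same sort.
Such an element exists, because $X$ and $Y$ inhabit the same sorts, and hence so do their completions.

A true atom that involves an element of $Z\setminus X$ is of one of three kinds.
It is a trivial equation, or a regular atom witnessed by the empty path, or the graph atom that defines a new element.
The map $g$ preserves all three.
So the instance holds in $(Y^+,\bar b)$, and the lemma follows by symmetry.
\end{proof}

\end{document}
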